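\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fh}{\mathfrak{h}}

\title{Cliques in hypergraphs without a suspended four-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ex(n,K^k_{k+1},\cS^kC_4)$ be the largest number of cliques of order $k+1$ in an $n$-vertex $k$-uniform hypergraph in which the link of every $(k-2)$-set is $C_4$-free. Liu showed that this number is asymptotic to $n^{k-1/2}/(k+1)!$ along the powers of four, and suggested that the same holds for all $n$. We confirm this in the first open case by proving that
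\[\ex(n,K^3_4,\cS^3C_4)=\left(\frac1{24}+o(1)\right)n^{5/2}\]
for all $n$. The construction consists of zero-sum quadruples on a sphere over a finite field.

We also sharpen the upper bound along the powers of four for every $k\geq3$. When $n$ is a power of four, our method gives the exact values
\[\ex(n,K^3_4,\cS^3C_4)=\frac{n^{5/2}-n^{3/2}}{24}\qquad\text{and}\qquad\ex(n-1,K_3,C_4)=\frac{n^{3/2}-n^{1/2}}{6}.\]

For $k\geq4$ the asymptotics for general $n$ remain open. We prove that, in characteristic zero, algebraic constructions whose links are orthogonal polarity graphs exist precisely when $k\leq3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
For $k$-uniform hypergraphs $T$ and $H$, let $\ex(n,T,H)$ be the largest number of copies of $T$ in an $H$-free $k$-uniform hypergraph with $n$ vertices, and write $\ex(n,H)$ when $T$ is an edge. The four-cycle is one of the few bipartite graphs for which these functions are well understood. Reiman~\cite{R58} proved that
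\begin{equation}
\label{eq:Reiman}
\ex(n,C_4)\leq\frac n4\left(1+\sqrt{4n-3}\right),
\end{equation}
and the polarity graphs of Brown~\cite{Br66} and of Erd\H{o}s, R\'enyi, and S\'os~\cite{ERS66} match this bound asymptotically. Almost every edge of a polarity graph lies in a triangle, which gives $\ex(n,K_3,C_4)=(1/6+o(1))n^{3/2}$; see Lazebnik and Verstra\"ete~\cite{LV03} and Alon and Shikhelman~\cite{AS16}.

The $k$-uniform suspension $\cS^kC_4$ arises from $C_4$ by adding the same $k-2$ new vertices to all four edges. Mubayi~\cite{M02} proved that $\ex(n,\cS^kC_4)=(1/k!+o(1))n^{k-1/2}$. Recently, Liu~\cite{L26} studied the number of copies of the $k$-uniform clique $K^k_{k+1}$, and observed that
\begin{equation}
\label{eq:upper}
\ex(n,K^k_{k+1},\cS^kC_4)\leq\frac{n^{k-1/2}}{(k+1)!}+O(n^{k-1}).
\end{equation}
Using a block-packing construction in characteristic two, he proved that
\begin{equation}
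\label{eq:Liu}
\ex(n,K^k_{k+1},\cS^kC_4)\geq\frac{n^{k-1/2}}{(k+1)!}-n^{k-1}
\end{equation}
whenever $n$ is a power of four. For general $n$, his lower bound is asymptotically $2^{-2+3/(k+1)}$ times the upper bound, a factor of about $0.42$ when $k=3$. He suspected that~\eqref{eq:upper} is in fact asymptotically tight for all $n$.

The difficulty is that the powers of two are too sparse for interpolation, so one needs a construction in odd characteristic. Our first main result provides one for $k=3$ and settles this case.

\begin{theorem}
\label{thm:all_n}
For every odd prime power $q$,
\[\ex(q^2-q,K^3_4,\cS^3C_4)\geq5\binom{q+1}{5}.\]
Consequently, for all $n$,
\[\frac{n^{5/2}}{24}-O(n^{2.2625})\leq\ex(n,K^3_4,\cS^3C_4)\leq\frac{n^{5/2}}{24}+O(n^2).\]
\end{theorem}

The exponent $2.2625$ comes only from gaps between primes. If $n$ is the square of an odd prime power, then the first inequality gives the error term $O(n^2)$.

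Our second main result improves~\eqref{eq:upper} in every uniformity. It rests on the fact that a graph made of edge-disjoint triangles has even degrees.

\begin{theorem}
\label{thm:exact}
Let $k\geq2$, let $q\geq2$ be an even integer, and let $k+1\leq n\leq q^2+k-3$. Then
\[\ex(n,K^k_{k+1},\cS^kC_4)\leq\frac{q\cdot n(n-1)\cdots(n-k+2)}{(k+1)!}.\]
Equality holds if $q$ is a power of two, $k\in\{2,3\}$, and $n=q^2+k-3$.
\end{theorem}

In the setting of~\eqref{eq:Liu}, we obtain the exact value for $k=3$, and better bounds on both sides for larger $k$.

\begin{corollary}
\label{cor:four}
Let $n\geq4$ be a power of four. Then
\[\ex(n,K^3_4,\cS^3C_4)=\frac{n^{5/2}-n^{3/2}}{24}\qquad\text{and}\qquad\ex(n-1,K_3,C_4)=\frac{n^{3/2}-n^{1/2}}{6}.\]
Moreover, for every $k\geq4$,
\[\frac{n^{k-1/2}}{(k+1)!}-\frac{n^{k-1}}{4(k-2)!}\leq\ex(n,K^k_{k+1},\cS^kC_4)<\frac{n^{k-1/2}}{(k+1)!}.\]
\end{corollary}

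The lower bounds in Corollary~\ref{cor:four} come from Liu's construction with a more precise count; the new ingredient is the upper bound. The number $\ex(n,K_3,C_4)$ is also the maximum size of a $3$-uniform hypergraph of girth at least five on $n$ vertices. For this problem, Lazebnik and Verstra\"ete~\cite{LV03} gave bounds that differ by a term linear in $n$ for infinitely many $n$. Corollary~\ref{cor:four} closes the gap along an infinite sequence.

We do not determine the asymptotics for general $n$ when $k\geq4$. Our last result explains why the approach of Theorem~\ref{thm:all_n} stops at $k=3$. In the construction for that theorem, the vertices lie on a surface, the cliques are cut out by polynomial conditions that make sense in characteristic zero, and each link becomes a polarity graph after a rational change of coordinates. We call such a structure a \emph{polar block variety}; see Definition~\ref{def:polar}.

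\begin{theorem}
\label{thm:obstruction}
Let $k\geq2$. A polar block variety of uniformity $k$ exists if and only if $k\leq3$.
\end{theorem}

Theorem~\ref{thm:obstruction} does not disprove Liu's conjecture for $k\geq4$, since it says nothing about non-algebraic constructions or other kinds of links.

The rest of the paper is organized as follows. Section~\ref{sec:sphere} contains the proof of Theorem~\ref{thm:all_n}. In Section~\ref{sec:exact} we prove Theorem~\ref{thm:exact} and Corollary~\ref{cor:four}, and in Section~\ref{sec:obstruction} we prove Theorem~\ref{thm:obstruction}. Section~\ref{sec:applications} gives an application to simplicial complexes.

\section{Counting cliques in $\cS^3C_4$-free hypergraphs}
\label{sec:sphere}
In this section we prove Theorem~\ref{thm:all_n}. We fix notation in Section~\ref{sec:blocks}, describe the construction in Section~\ref{sec:construction}, count its blocks in Section~\ref{sec:counting}, and complete the proof in Section~\ref{sec:proof_all_n}.

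\subsection{Blocks and links}
\label{sec:blocks}
Following~\cite{L26}, we describe a hypergraph by its cliques. Let $V$ be an $n$-set and let $\cB\subseteq\binom V{k+1}$ be a family of \emph{blocks}. For $L\in\binom V{k-2}$, the \emph{link} $G_L$ is the graph on $V\setminus L$ in which $xy$ is an edge if $L\cup\{x,y\}$ lies in a block. Call $\cB$ \emph{admissible} if all links are $C_4$-free. This means exactly that the $k$-subsets of the blocks form an $\cS^kC_4$-free hypergraph. Conversely, the vertex sets of the copies of $K^k_{k+1}$ in an $\cS^kC_4$-free hypergraph form an admissible family. Hence $\ex(n,K^k_{k+1},\cS^kC_4)$ is the maximum size of an admissible family.

Two triangles in a $C_4$-free graph cannot share an edge. So if $\cB$ is admissible, then $G_L$ is the edge-disjoint union of the triangles $B\setminus L$ with $L\subseteq B\in\cB$. In particular, all degrees in $G_L$ are even, and
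\begin{equation}
\label{eq:double_count}
3\binom{k+1}{3}|\cB|=\sum_{L\in\binom V{k-2}}e(G_L).
\end{equation}
Together with~\eqref{eq:Reiman}, this gives~\eqref{eq:upper}.

\subsection{The spherical construction}
\label{sec:construction}
Let $q$ be an odd prime power and equip $\F_q^3$ with the standard dot product. For $u\neq0$, write $[u]$ for the corresponding point of the projective plane. A vector $u$, or the point $[u]$, is \emph{non-isotropic} if $u\cdot u\neq0$. A \emph{self-polar triangle} consists of three pairwise orthogonal non-isotropic points.

Choose $r\in\F_q$ such that $-r$ is a non-square, and let
\[X=\{x\in\F_q^3:\,x\cdot x=r\}.\]
Then $|X|=q^2-q$; see~\cite[Theorem~6.27]{LN97}. Spheres of this kind also underlie Brown's $K_{3,3}$-free graphs~\cite{Br66}. Let $\cB$ consist of all $\{x_1,x_2,x_3,x_4\}\in\binom X4$ such that
\begin{equation}
\label{eq:block}
x_1+x_2+x_3+x_4=0\qquad\text{and}\qquad x_i+x_j\text{ is non-isotropic for all }i\neq j.
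\end{equation}
We show that stereographic projection from $-w$ embeds the link of $w$ in a polarity graph.

\begin{lemma}
\label{lem:admissible}
The family $\cB$ is admissible.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
Fix $w\in X$. For $x\in X$ with $x+w$ non-isotropic, put $\pi_w(x)=[x+w]$. By~\eqref{eq:block}, the map $\pi_w$ is defined on every non-isolated vertex of the link $G_w$. Suppose that $\pi_w(x)=[u]$, say $x=\lambda u-w$ with $\lambda\neq0$. The equation $x\cdot x=w\cdot w$ gives $\lambda^2(u\cdot u)=2\lambda(u\cdot w)$, so
\begin{equation}
\label{eq:inverse}
x=\frac{2(u\cdot w)}{u\cdot u}\,u-w.
\end{equation}
Thus $\pi_w$ is injective.

If $xy$ is an edge of $G_w$, then $-(x+y+w)\in X$. Therefore,
\[0=(x+y+w)\cdot(x+y+w)-r=2(r+x\cdot y+x\cdot w+y\cdot w)=2(x+w)\cdot(y+w).\]
Hence $\pi_w$ maps adjacent vertices to orthogonal points. Two distinct points of the projective plane are orthogonal to exactly one common point. It follows that two distinct vertices of $G_w$ have at most one common neighbor.
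\end{proof}

\subsection{Counting blocks}
\label{sec:counting}
Almost all self-polar triangles arise from blocks through $w$.

\begin{lemma}
\label{lem:counting}
For each $w\in X$, the map $\pi_w$ induces a bijection between the blocks containing $w$ and the self-polar triangles with no point on the line $w^\perp$. Moreover, $|\cB|\geq5\binom{q+1}5$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
By the previous proof, $\pi_w$ maps the blocks through $w$ injectively to self-polar triangles. No point of such a triangle lies on $w^\perp$, since $\lambda\neq0$ in~\eqref{eq:inverse}.

Conversely, let $u_1,u_2,u_3$ be an orthogonal basis with $u_i\cdot w\neq0$ for all $i$, and define $x_i$ by~\eqref{eq:inverse} with $u=u_i$. Then $x_i\in X$, the vector $x_i+w$ is non-isotropic, and $\pi_w(x_i)=[u_i]$. In particular, $x_1,x_2,x_3$ are distinct. None of them equals $w$, since $[u_i]=[w]$ would put the other two points on $w^\perp$. Expanding $w$ in the basis $u_1,u_2,u_3$ gives
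\[x_1+x_2+x_3=2\sum_{i=1}^3\frac{u_i\cdot w}{u_i\cdot u_i}\,u_i-3w=-w.\]
Consequently, $x_i+x_j=-(x_l+w)$ is non-isotropic whenever $\{i,j,l\}=\{1,2,3\}$. So $\{w,x_1,x_2,x_3\}$ is a block, which proves the first assertion.

We now count ordered triangles $(p_1,p_2,p_3)$. The plane has $q^2+q+1$ points, of which $q+1$ are isotropic. Hence there are at least $q^2-q-2$ non-isotropic points $p_1\neq[w]$ outside $w^\perp$. The line $p_1^\perp$ has $q+1$ points, at most two of them isotropic, and it meets $w^\perp$ in one point $p^*$. Each non-isotropic $p_2\in p_1^\perp$ determines $p_3$, and the map $p_2\mapsto p_3$ is injective. Excluding $p_2=p^*$ and $p_3=p^*$ leaves at least $q-3$ choices. Summing over $w$, we obtain
\[|\cB|\geq\frac{q^2-q}{4}\cdot\frac{(q^2-q-2)(q-3)}{6}=5\binom{q+1}{5}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all_n}}
\label{sec:proof_all_n}
The first assertion follows from Lemmas~\ref{lem:admissible} and~\ref{lem:counting}. Baker, Harman, and Pintz~\cite{BHP01} proved that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. Let $q$ be such a prime for $x=\sqrt n$. Adding isolated vertices, we get
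\[\ex(n,K^3_4,\cS^3C_4)\geq\frac{q^5}{24}-O(q^4)\geq\frac{n^{5/2}}{24}-O(n^{2.2625}).\]
The upper bound is~\eqref{eq:upper}.\qed

\section{Exact results for powers of four}
\label{sec:exact}
This section contains the proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:four}.

\subsection{$C_4$-free graphs with even degrees}
On $q^2-1$ vertices, the bound~\eqref{eq:Reiman} permits an average degree of about $q+1/2$. We show that parity lowers this to $q$. Counting degree deficiencies is a familiar method for $C_4$-free graphs; see F\"uredi~\cite{F83}, Firke, Kosek, Nash, and Williford~\cite{FKNW13}, and Ma and Yang~\cite{MY23}. Here we combine it with a second moment estimate.

\begin{lemma}
\label{lem:even}
Let $q\geq2$ be even, and let $G$ be a $C_4$-free graph on $N\leq q^2-1$ vertices in which all degrees are even. Then $e(G)\leq qN/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:even}]
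Let $P$ be the set of vertices of degree greater than $q$, and let $p=|P|$. Put
\[S=\sum_{v\in P}(d(v)-q),\qquad\delta(u)=\max\{q-d(u),0\},\qquad D=\sum_{u\in V(G)}\delta(u).\]
Then $2e(G)-qN=S-D$. Suppose that $S>D$. Since $q$ and all degrees are even,
\begin{equation}
\label{eq:parity}
D\leq S-2\qquad\text{and}\qquad S\geq2p.
\end{equation}
Let $h(u)$ be the number of neighbors of $u$ in $P$, and let $\mu=p/q$.

As $G$ is $C_4$-free, every vertex $v$ satisfies $\sum_{u\sim v}(d(u)-1)\leq N-1\leq q^2-2$. This gives
\[\sum_{u\sim v}(q-d(u))\geq(q-1)(d(v)-q)-(q-2).\]
Summing over $v\in P$, we obtain
\begin{equation}
\label{eq:first_moment}
\sum_uh(u)(q-d(u))\geq(q-1)S-(q-2)p.
\end{equation}
Next, $\sum_uh(u)=qp+S$. Also $\sum_uh(u)(h(u)-1)\leq p(p-1)$, because two vertices of $P$ have at most one common neighbor. Using $N\mu^2\leq p^2$, we get
\begin{equation}
\label{eq:second_moment}
\sum_u(h(u)-\mu)^2\leq p(p-1)+(1-2\mu)(qp+S)+p^2=(q-1)p+(1-2\mu)S.
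\end{equation}

Set $\theta=1$ if $p\geq q$, and $\theta=0$ otherwise. We claim that every vertex $u$ satisfies
\begin{equation}
\label{eq:pointwise}
3h(u)(q-d(u))\leq(h(u)-\mu)^2+(q+2\mu)\delta(u)-\theta\,\mathbf 1_P(u).
\end{equation}
Write $h=h(u)$. If $u\in P$, then the left-hand side is at most $-6h$, so it is enough to check that $(h-\mu)^2+6h\geq\theta$. This is clear for $h\geq1$, and for $h=0$ it follows from $\mu^2\geq\theta$. If $u\notin P$, then $0\leq\delta(u)=q-d(u)\leq q-h$, and we need $(3h-q-2\mu)\delta(u)\leq(h-\mu)^2$. This is trivial when $3h\leq q+2\mu$. Otherwise, it follows from
\[(h-\mu)^2-(3h-q-2\mu)(q-h)=(2h-q-\mu)^2\geq0.\]

Now sum~\eqref{eq:pointwise} over all vertices, and apply~\eqref{eq:first_moment}, \eqref{eq:second_moment}, and $D\leq S-2$. This yields
\begin{align*}
3(q-1)S-3(q-2)p&\leq(q-1)p+(1-2\mu)S+(q+2\mu)(S-2)-\theta p\\
&\leq(q-1-\theta)p+(q+1)S-2q,
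\end{align*}
that is, $(2q-4)S\leq(4q-7-\theta)p-2q$. Since $S\geq2p$, we conclude that $2q\leq(1-\theta)p$. But $(1-\theta)p<q$ by the choice of $\theta$, a contradiction.
\end{proof}

\subsection{Liu's construction}
We recall the construction from~\cite{L26} in a form that is convenient for counting. Let $q\geq2$ be a power of two. For $x,y\in\F_q^2$ put $\langle x,y\rangle=x_1y_2+x_2y_1$, and for $B\subseteq\F_q^2$ put $\phi(B)=\sum_{\{x,y\}\in\binom B2}\langle x,y\rangle$. For $\gamma\in\F_q$, let $\cB_\gamma$ be the family of $(k+1)$-subsets $B$ of $\F_q^2$ that have sum zero, contain no three collinear points, and satisfy $\phi(B)=\gamma$. Liu's family is $\cB_1$.

\begin{lemma}
\label{lem:char_two}
Each $\cB_\gamma$ is admissible. If $k=3$, then $|\cB_1|\geq q^3(q^2-1)/24$. If $k\geq4$ and $n=q^2$, then for some $\gamma$,
\[|\cB_\gamma|\geq\frac{n^{k-1/2}}{(k+1)!}-\frac{n^{k-1}}{4(k-2)!}.\]
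\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:char_two}]
The admissibility argument is Liu's. Let $L$ be a $(k-2)$-set with sum $s$, and let $B=L\cup\{x,y,z\}$ be a $(k+1)$-set with sum zero. Then $x+y+z=s$. Since $\langle\cdot,\cdot\rangle$ is alternating and the characteristic is two,
\begin{equation}
\label{eq:area}
\phi(B)+\phi(L)=\phi(\{x,y,z\})=\langle x+z,y+z\rangle=\langle x+s,y+s\rangle.
\end{equation}
This quantity vanishes exactly when $x,y,z$ are collinear. So if $G_L$ has an edge, then $c=\gamma+\phi(L)$ is non-zero, and every edge $xy$ satisfies $\langle x+s,y+s\rangle=c$. The neighborhoods of distinct non-isolated vertices therefore lie on distinct affine lines, and $G_L$ is $C_4$-free.

Let $k=3$. There are $q^2\cdot(q^2-1)\cdot q$ triples $(w,u,v)$ of vectors with $\langle u,v\rangle=1$. Each gives a different zero-sum quadruple $(w,w+u,w+v,w+u+v)$. No three of its points are collinear, and by~\eqref{eq:area} it is an ordering of a block of $\cB_1$. Dividing by $24$ gives the bound.

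Let $k\geq4$. In a uniformly random zero-sum $(k+1)$-tuple, any three entries are independent and uniform. They fail to be affinely independent with probability $1-(1-q^{-2})(1-q^{-1})\leq3/(2q)$. There are $n^k$ zero-sum tuples, so
\[\sum_{\gamma\in\F_q}|\cB_\gamma|\geq\frac{n^k}{(k+1)!}\left(1-\frac{3}{2q}\binom{k+1}3\right).\]
Averaging over the $q$ values of $\gamma$ completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:four}}
Let $\cB$ be an admissible family on $n\leq q^2+k-3$ vertices. Each link has even degrees and $n-k+2\leq q^2-1$ vertices. By~\eqref{eq:double_count} and Lemma~\ref{lem:even},
\[|\cB|\leq\frac{1}{3\binom{k+1}3}\binom n{k-2}\frac{q(n-k+2)}2=\frac{q\cdot n(n-1)\cdots(n-k+2)}{(k+1)!}.\]
Suppose that $q$ is a power of two. For $k=3$ and $n=q^2$, the family $\cB_1$ attains this bound by Lemma~\ref{lem:char_two}. Some vertex lies in at least $4|\cB_1|/q^2=q(q^2-1)/6$ of its blocks, and the link of this vertex attains the bound for $k=2$ and $n=q^2-1$. This proves Theorem~\ref{thm:exact}.

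Corollary~\ref{cor:four} follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:char_two} with $q=\sqrt n$; its last assertion is trivial if $n\leq k$.\qed

\section{An obstruction in higher uniformity}
\label{sec:obstruction}
In this section we prove Theorem~\ref{thm:obstruction}. All varieties are complex and quasi-projective, and ``general'' refers to a dense Zariski-open set. Let $\cT\subseteq(\PP^2)^3$ be the variety of ordered self-polar triangles for the standard dot product. It is irreducible of dimension three.

\begin{definition}
\label{def:polar}
Let $X$ be an irreducible surface. An irreducible subvariety $\cV\subseteq X^{k+1}$ is a \emph{polar block variety of uniformity $k$} if it is invariant under permuting coordinates and the following holds for general $L\in X^{k-2}$. The fiber $\cV_L=\{(x,y,z):\,(x,y,z,L)\in\cV\}$ is irreducible, and there is a birational map $\pi_L:X\dashrightarrow\PP^2$ that induces a birational map $\cV_L\dashrightarrow\cT$. The maps $\pi_L$ depend algebraically on $L$, possibly after a finite base change.
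\end{definition}

Note that $\dim\cV=2k-1$, which corresponds to about $q^{2k-1}$ ordered blocks on about $q^2$ vertices over $\F_q$. We first show that a polar block variety with $k\geq4$ carries a local action of $SO_5(\C)$, and then derive a contradiction from this action.

\subsection{Rotations of blocks}
For column vectors $u,v$, put $u\wedge v=uv^{\top}-vu^{\top}$. Let $e_1,\dots,e_5$ be the standard basis of $\C^5$, and let $A_{ij}=e_i\wedge e_j$. These matrices span $\mathfrak{so}_5$, and for distinct indices they satisfy
\begin{equation}
\label{eq:relations}
A_{ji}=-A_{ij},\qquad[A_{ij},A_{jl}]=A_{il},\qquad[A_{ij},A_{lm}]=0.
\end{equation}
We identify $\C^3$ with the span of $e_1,e_2,e_3$.

The map $\rho\mapsto([\rho e_1],[\rho e_2],[\rho e_3])$ is a finite covering $O_3(\C)\to\cT$. So the left-invariant vector fields $A_{12},A_{13},A_{23}$ descend locally to $\cT$, each up to sign. The field $A_{12}$ is tangent to the curves on which the third point is fixed. On such a curve, parametrized by $\rho\exp(tA_{12})$, the function $z=\exp(2\sqrt{-1}\,t)$ is a rational coordinate. Exchanging the first two points is the involution $z\mapsto-z$, and the field is $2\sqrt{-1}\,z\,\partial_z$. A rational coordinate in which a given involution reads $z\mapsto-z$ is unique up to $z\mapsto cz^{\pm1}$. Hence \emph{the curve and its involution determine the field up to sign}. The same applies to $A_{13}$ and $A_{23}$.

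Now let $\cV$ be a polar block variety with $k\geq4$, and let $i,j\in[5]$ be distinct. Choose a third index $l$ and apply $\pi_L$, where $L$ consists of the coordinates other than $i,j,l$. This shows that a general fiber of the projection forgetting the coordinates $i$ and $j$ is a rational curve, with an involution given by exchanging these coordinates. It therefore carries a vector field $\pm E_{ij}$ as above, and this field does not depend on $l$.

Fix a smooth, dense, Zariski-open, permutation-invariant subset $\cV^\circ\subseteq\cV$ on which all the birational maps above are local isomorphisms and all coordinate projections have constant rank. On $\cV^\circ$, the fields $E_{ij}$ are holomorphic and locally defined up to sign. We always take $E_{ji}=-E_{ij}$.

\begin{lemma}
\label{lem:rotations}
Near any point of $\cV^\circ$, the signs can be chosen so that the fields $E_{ij}$, $i,j\in[5]$, satisfy the relations~\eqref{eq:relations}.
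\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rotations}]
Under $\pi_L$, the fields $E_{ij},E_{jl},E_{il}$ correspond to $\pm A_{12},\pm A_{23},\pm A_{13}$. Thus
\[[E_{ij},E_{jl}]=\eps_{\{i,j,l\}}E_{il},\]
where $\eps_{\{i,j,l\}}$ is the product of the three signs. For $I\in\binom{[5]}4$, put $\tau_I=\prod_{J\in\binom I3}\eps_J$. Every pair in $I$ lies in two triples of $I$, so $\tau_I$ does not depend on the choice of signs. It is therefore a locally constant function on the connected set $\cV^\circ$, and hence constant. Permuting coordinates permutes the fields $\pm E_{ij}$, so all five $\tau_I$ have a common value $\tau\in\{\pm1\}$. Every triple lies in two of the sets $I$, which gives $\tau^5=1$ and thus $\tau=1$.

Choose the signs of $E_{ij}$, $2\leq i<j\leq5$, so that $\eps_{\{1,i,j\}}=1$. Since $\tau=1$, all $\eps_J$ are then equal to $1$. The Jacobi identity for $E_{12},E_{13},E_{14}$ now reads
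\[[E_{12},E_{34}]+[E_{13},E_{42}]+[E_{14},E_{23}]=0.\]
The same identity holds with the indices $1$ and $2$ exchanged. This exchange negates the first term and interchanges the other two. Hence $[E_{12},E_{34}]=0$, and the same argument applies to any two disjoint pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obstruction}}
For $k=2$, take $\cV=\cT$. For $k=3$, take the quadruples of distinct points on a complex sphere that satisfy~\eqref{eq:block}. The bijection in Lemma~\ref{lem:counting} is valid over $\C$, so $\pi_w$ identifies the fiber over $w$ with a dense open subset of $\cT$. The whole variety is irreducible because $SO_3(\C)$ acts transitively on the sphere.

Suppose now that $\cV$ is a polar block variety with $k\geq4$, and fix $b\in\cV^\circ$. A Lie algebra of holomorphic vector fields integrates to a local group action, by Lie's theorem. So Lemma~\ref{lem:rotations} gives a local right action of $SO_5(\C)$ near $b$, in which $A_{ij}$ generates $E_{ij}$. Below, $g\in SO_5(\C)$ is close to the identity whenever we write $b\cdot g$.

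The action changes only the first five coordinates, so the orbit of $b$ has dimension at most $2k-1-2(k-4)=7$. As $\dim\mathfrak{so}_5=10$, there is a three-dimensional subspace $\fh\subseteq\mathfrak{so}_5$ whose vector fields vanish at $b$. Let $\Sigma=\{v\in\C^5:\,v\cdot v=1\}$. The fields $E_{ij}$ with $i,j\geq2$ preserve the first coordinate. Hence the first coordinate of $b\cdot g$ equals $F(ge_1)$, for a holomorphic map $F$ from a neighborhood of $e_1$ in $\Sigma$ to $X$. For $A\in\fh$ we have $b\cdot\exp(tA)g=b\cdot g$, so $F$ is constant along the vector field $v\mapsto Av$.

Let $\Sigma_g=\Sigma\cap g\C^3$, and let $L$ consist of the last $k-2$ coordinates of $b\cdot g$. Represent the image of the first three coordinates under $\pi_L$ by $\rho\in O_3(\C)$. Choose the signs of the columns of $\rho$ so that $E_{12}$ and $E_{13}$ correspond to $A_{12}$ and $A_{13}$. By Lemma~\ref{lem:rotations}, $E_{23}$ then corresponds to $A_{23}$. It follows that $F(gc)=\pi_L^{-1}([\rho c])$ for all $c\in\Sigma\cap\C^3$ near $e_1$. In particular:
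\begin{itemize}
\item[$(*)$] The map $F|_{\Sigma_g}$ is a local biholomorphism at $ge_1$. It pulls the function field $\C(X)$ back onto the field of rational functions on $\Sigma_g$ that are even under $v\mapsto-v$.
\end{itemize}

We next determine $\fh$. By $(*)$, the map $F$ is a submersion from a fourfold to a surface. Hence $\dim\fh v\leq2$ on an open subset of $\Sigma$, and therefore for all $v\in\C^5$. Thus the variety
\[\{([A],[v])\in\PP(\fh)\times\PP^4:\,Av=0\}\]
has an irreducible component $Z$ that maps onto $\PP^4$. A non-zero skew-symmetric matrix has rank at least two, so the fiber of $Z$ over $[A]$ has dimension at most two, with equality only if $A$ has rank two. Since $\dim Z\geq4$ and $\dim\PP(\fh)=2$, every non-zero element of $\fh$ has rank two.

So $\PP(\fh)$ is a plane in the Grassmannian of lines in $\PP^4$. Such a plane consists either of the lines in a plane or of the lines through a point in a $3$-space. In other words, $\fh=U\wedge U$ or $\fh=u\wedge U$, where $\dim U=3$ and $u\notin U$. In the second case all the kernels lie in $u^\perp$, contrary to the choice of $Z$. Hence $\fh=U\wedge U$.

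Let $\ell=(\ell_1,\ell_2):\C^5\to\C^2$ be a linear map with kernel $U$. For $v\in\Sigma\setminus U^\perp$ we have $\fh v=U\cap v^\perp$, which is the two-dimensional kernel of the differential of $\ell|_\Sigma$ at $v$. So near any such $v$ in the domain of $F$, we can write $F=\bar F\circ\ell$ with $\bar F$ holomorphic.

For $g\in SO_5(\C)$, let $R_g$ be the $2\times3$ matrix with columns $\ell(ge_1),\ell(ge_2),\ell(ge_3)$, and let $M_g=R_gR_g^\top$. We claim that $\det M_g$ is not identically zero. Indeed, $U$ is not totally isotropic, as $\dim U>5/2$, so we may choose $g$ with $ge_3\in U$. The images under $\ell$ of the other four columns of $g$ span $\C^2$. After reordering these columns and adjusting a sign, $\ell(ge_1)$ and $\ell(ge_2)$ are independent, and then $M_g$ is invertible.

Fix $g_0$ close to the identity with $\det M_{g_0}\neq0$ and $v_0=g_0e_1\notin U^\perp$, and write $F=\bar F\circ\ell$ near $v_0$. Let $g$ range over the elements close to $g_0$ with $ge_1=v_0$. By $(*)$, the map $\ell|_{\Sigma_g}$ is a local biholomorphism at $v_0$. It identifies $\C(\Sigma_g)$ with a field $K_g$ of meromorphic germs at $\ell(v_0)$, in the coordinates $y=(y_1,y_2)^\top$. The field $\C(\Sigma_g)$ is generated by its even functions and the odd function $\ell_1$. Hence $(*)$ shows that $K_g$ is generated by $\bar F^*\C(X)$ and $y_1$. In particular, $K_g$ does not depend on $g$.

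On the other hand, since $M_g$ is invertible, $\C^3$ is the orthogonal direct sum of the image of $R_g^\top$ and the kernel of $R_g$. This kernel is therefore spanned by a unit vector $\nu$. A point $gc\in\Sigma_g$ with $\ell(gc)=y$ satisfies $c=R_g^\top M_g^{-1}y+t\nu$, where $t^2=1-y^\top M_g^{-1}y$. Thus
\[K_g=\C(y_1,y_2)\Big(\sqrt{1-y^\top M_g^{-1}y}\Big).\]
The polynomial under the root is irreducible and has constant term $1$, so it is determined by $K_g$. Consequently, $M_g$ does not depend on $g$ either. By analytic continuation, $M_g$ is constant on the irreducible variety $\{g\in SO_5(\C):\,ge_1=v_0\}$.

Finally, write $\ell_1(v)=a\cdot v$. Then $0\neq a\in U^\perp$, so $a$ is not a multiple of $v_0$. The first diagonal entry of $M_g$ is $\sum_{i=1}^3(a\cdot ge_i)^2$, and its derivative along $A_{34}$ is $-2(a\cdot ge_3)(a\cdot ge_4)$. Neither factor vanishes identically, because $ge_3$ and $ge_4$ each range over all unit vectors of $v_0^\perp$, and these span $v_0^\perp$. So $M_g$ is not constant, a contradiction.\qed

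\section{An application to simplicial Tur\'an problems}
\label{sec:applications}
For a $k$-uniform hypergraph $H$ without isolated vertices, let $\cD(H)$ be the simplicial complex generated by its edges. Let $\ex(n,\cD(H))$ be the largest number of faces in an $n$-vertex simplicial complex with no copy of $\cD(H)$. Axenovich, Gerbner, Liu, and Patk\'os~\cite{AGLP25} proved that
\begin{equation}
\label{eq:simplicial}
\ex(n,\cD(H))=\ex^{c\ell}(n,H)+\sum_{r=0}^{k-1}\binom nr,
\end{equation}
where $\ex^{c\ell}(n,H)$ is the largest total number of cliques with at least $k$ vertices in an $H$-free $k$-uniform hypergraph on $n$ vertices. Liu~\cite{L26} deduced the asymptotics of $\ex(n,\cD(\cS^kC_4))$ along the powers of four. Combining his deduction with Theorem~\ref{thm:all_n} removes this restriction when $k=3$.

\begin{corollary}
\label{cor:simplicial}
For all $n$, we have $\ex(n,\cD(\cS^3C_4))=(5/24+o(1))n^{5/2}$.
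\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:simplicial}]
An $\cS^3C_4$-free hypergraph contains no $K^3_5$. It has at most $n^{5/2}/6+O(n^2)$ edges, by~\eqref{eq:Reiman} applied to its links, and at most $n^{5/2}/24+O(n^2)$ copies of $K^3_4$, by~\eqref{eq:upper}. Conversely, two blocks of an admissible family never share a triple, so each block contributes four edges and one copy of $K^3_4$. Theorem~\ref{thm:all_n} now gives $\ex^{c\ell}(n,\cS^3C_4)=(5/24+o(1))n^{5/2}$, and the result follows from~\eqref{eq:simplicial}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS16}
N.~Alon and C.~Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{AGLP25}
M.~Axenovich, D.~Gerbner, D.~Liu, and B.~Patk\'os, Tur\'an problems for simplicial complexes, arXiv:2508.12763 (2025).

\bibitem{BHP01}
R.~C.~Baker, G.~Harman, and J.~Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.

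\bibitem{Br66}
W.~G.~Brown, On graphs that do not contain a Thomsen graph, \emph{Canad. Math. Bull.} 9 (1966), 281--285.

\bibitem{ERS66}
P.~Erd\H{o}s, A.~R\'enyi, and V.~T.~S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{FKNW13}
F.~A.~Firke, P.~M.~Kosek, E.~D.~Nash, and J.~Williford, Extremal graphs without $4$-cycles, \emph{J. Combin. Theory Ser. B} 103 (2013), 327--336.

\bibitem{F83}
Z.~F\"uredi, Graphs without quadrilaterals, \emph{J. Combin. Theory Ser. B} 34 (1983), 187--190.

\bibitem{LV03}
F.~Lazebnik and J.~Verstra\"ete, On hypergraphs of girth five, \emph{Electron. J. Combin.} 10 (2003), R25.

\bibitem{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{L26}
D.~Liu, Extremal problems for suspensions of even cycles, arXiv:2608.22414 (2026).

\bibitem{MY23}
J.~Ma and T.~Yang, Upper bounds on the extremal number of the $4$-cycle, \emph{Bull. London Math. Soc.} 55 (2023); arXiv:2107.11601.

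\bibitem{M02}
D.~Mubayi, Some exact results and new asymptotics for hypergraph Tur\'an numbers, \emph{Combin. Probab. Comput.} 11 (2002), 299--309.

\bibitem{R58}
I.~Reiman, \"Uber ein Problem von K.~Zarankiewicz, \emph{Acta Math. Acad. Sci. Hungar.} 9 (1958), 269--273.

\end{thebibliography}

\end{document}
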